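# Guessing the test results: a short proof of the lower bound for sparse group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandikota, Grigorescu, Jaggi and Zhou proved that finding $d$ defectives among $n$ items with error probability $\epsilon$ takes at least $\gamma d(n/d)^{(1-5\epsilon)/\gamma}$ non-adaptive tests when each item may be tested at most $\gamma$ times. We prove this in a few lines by replacing the test results with tosses of a biased coin. The proof uses no entropy and does not count outcomes, and its only analytic ingredient is $1+x\le e^x$. It also covers adaptive algorithms and gives an explicit bound for every $n$.

## 1. The theorem and its known proofs

### Model

The defective set $D$ is a uniformly random $d$-subset of $n$ items, where $1\le d\le n$. A *test* is a set of items. Its result is $1$ (positive) if it meets $D$, and $0$ otherwise.

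An algorithm has a random seed $R$, independent of $D$, and performs at most $T$ tests. By adding empty tests we may assume it performs exactly $T$. It is *non-adaptive* if the tests depend only on $R$, and *adaptive* if they may also depend on earlier results.

In either case the output is a function $f(R,Y)$ of the seed and the string of results $Y\in\{0,1\}^T$. We define $f$ arbitrarily on strings that cannot occur. The success probability is
$$s=\Pr[f(R,Y)=D].$$
The algorithm is *$\gamma$-divisible*, for an integer $\gamma\ge1$, if it never puts an item in more than $\gamma$ tests.

The main theorem of [1] is the following.

> **Theorem A** ([1, Theorem 4.1]). Fix $\alpha<1$ and a sufficiently small $\epsilon>0$. Let $d=o(n^\alpha)$ and $\gamma=o(\log n)$. For all sufficiently large $n$, every non-adaptive $\gamma$-divisible algorithm with error probability at most $\epsilon$ has
> $$T\ \ge\ \gamma d\,(n/d)^{(1-5\epsilon)/\gamma}.$$

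### Previous proofs

**The entropy proof [1].** The original proof first deduces $T/(\gamma d)\to\infty$ from the lower bound for unconstrained group testing. It splits the tests into heavy and light ones, bounds the entropy of each kind, and optimizes over the sizes of the light tests. It finishes with subadditivity of entropy, data processing and Fano's inequality.

**The counting proof [2, 3].** The simplest earlier proof I know is due to Tan and Scarlett [2, Theorems 5 and 6]. It also appears in Gebhard et al. [3, Lemma 3.5 and Theorem 3.1]. Refining an argument of Baldassini, Johnson and Aldridge [4], they first prove the counting lemma
$$s\ \le\ \sum_{i=0}^{\gamma d}\binom Ti\bigg/\binom nd .$$
They then quote an estimate for partial sums of binomial coefficients and solve asymptotically for $T$. For $\gamma d\to\infty$ this gives the stronger bound
$$T\ \ge\ (1-o(1))\,e^{-1}\gamma d\,(n/d)^{1/\gamma},\tag{1}$$
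even for adaptive algorithms. A separate argument in [3] improves (1) for non-adaptive algorithms when $d=n^\theta$ with $\theta>1/2$.

### What is new

The main contribution is the proof in Section 2. A single random experiment replaces the counting lemma, the estimate for binomial sums and the asymptotic inversion. No result is quoted.

The underlying ideas have precedents.

- The fact that at most $\gamma d$ tests are positive is used in [1] for the upper bound and in [2, 3] for the lower bound.
- Feeding a decoder data that is independent of the truth is the idea behind the meta-converse of Polyanskiy, Poor and Verdú [5]. Johnson [6] brought it to unconstrained group testing, where fair coins give $s\le 2^T/\binom nd$.
- Weighting strings by a biased coin is the standard device behind Chernoff bounds.

I have not seen these combined into a direct proof of Theorem A.

There are two supplements, and Theorem A depends on neither. Section 4 derives the lower bound of [1] for tests of bounded size from the same experiment. The appendix shows that the constant $1/e$, which our proof also gives, is optimal when $\gamma\to\infty$ and $\alpha<1/2$.

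## 2. The proof

Few tests are positive, so we have a reasonable chance of guessing all the results without performing any test. But without performing any test we have almost no chance of finding $D$. Comparing these two chances gives the theorem.

> **Theorem 1.** Let $q\ge1$ be real. Every $\gamma$-divisible algorithm, adaptive or not, with $T\le\gamma dq$ tests has
> $$s\ \le\ (eq)^{\gamma d}\,(d/n)^d .$$

**Proof.** Independently of $R$ and $D$, draw a string $Z$ of $T$ independent bits, each equal to $1$ with probability $1/(q+1)$.

Every positive test contains a defective, so the true string $Y$ has $K\le\gamma d$ ones. Hence, whatever $R$ and $D$ are,
$$\Pr[Z=Y\mid R,D]\;=\;q^{-K}\Big(1+\frac1q\Big)^{-T}\;\ge\;q^{-\gamma d}e^{-T/q}\;\ge\;(eq)^{-\gamma d}.\tag{2}$$

If the algorithm succeeds and $Z=Y$, then $f(R,Z)=D$. But $f(R,Z)$ is independent of the uniformly random set $D$. Therefore
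$$s\,(eq)^{-\gamma d}\;\le\;\Pr[f(R,Z)=D]\;\le\;\frac dn\cdot\frac{d-1}{n-1}\cdots\frac1{n-d+1}\;\le\;\Big(\frac dn\Big)^d.\tag{3}$$
This is the claimed bound. ∎

**Proof of Theorem A.** Let $0<\epsilon\le1/5$ and take $q=(n/d)^{(1-5\epsilon)/\gamma}\ge1$. If $T\le\gamma dq$, Theorem 1 gives
$$s\ \le\ \big(e^{\gamma}(d/n)^{5\epsilon}\big)^d .\tag{4}$$
This tends to $0$, because $e^\gamma=n^{o(1)}$ and $d/n\le n^{\alpha-1}$ for large $n$. So $s<1-\epsilon$ for all large $n$. ∎

## 3. Remarks on strength and simplicity

**The conclusion is stronger than Theorem A.** It allows adaptive algorithms, and it shows that the success probability tends to zero. It also makes "sufficiently large $n$" explicit. As soon as
$$\gamma+1\le5\epsilon\ln(n/d),$$
inequality (4) gives $s\le e^{-d}<1-\epsilon$. Bounded $d$ or $\gamma$ needs no separate treatment.

**The bound of [2, 3] is another choice of $q$.** For $0<\eta<1$, take $q=(1-\eta)e^{-1}(n/d)^{1/\gamma}$. In the regime of Theorem A this is at least $1$ for large $n$, and Theorem 1 reads
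$$T\le(1-\eta)\,e^{-1}\gamma d\,(n/d)^{1/\gamma}\quad\Longrightarrow\quad s\le(1-\eta)^{\gamma d}.\tag{5}$$
This gives (1) when $\gamma d\to\infty$.

**The binomial estimate becomes a consequence.** One can shorten the counting proof by quoting
$$\sum_{i\le m}\binom Ti\le(eT/m)^m\qquad(1\le m\le T).$$
However, this estimate is essentially the case $d=1$ of Theorem 1. To see this, take one item for each set of at most $m$ of the $T$ tests, and put the item in exactly those tests. A single defective is then always identified, so Theorem 1 with $\gamma=m$ and $q=T/m$ gives the estimate.

The usual proof of the estimate uses the same weighting as (2). A self-contained counting proof needs that argument, the counting lemma, and a step combining the two. Applying the weighting directly to the algorithm leaves only (2) and (3).

**The order of quantifiers.** As in the proof in [1], $\epsilon$ is fixed before $n$ is taken large. This order is necessary. Let $d=1$, $\gamma=2$ and $n=\binom t2$ with $t\ge3$, and give each item its own pair of the $t$ tests. This design never errs and has $t<2\sqrt n$, whereas the bound of Theorem A tends to $2\sqrt n$ as $\epsilon\to0$ with $n$ fixed.

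## 4. Tests of bounded size

The companion lower bound [1, Theorem 4.5] restricts the size of the tests instead. It is stated there with $6\epsilon$ in place of our $3\epsilon$.

> **Theorem 2.** Fix $\beta\in[0,1)$ and $\epsilon\in(0,1/3)$. Let $n/d\to\infty$ and $\rho=\Theta((n/d)^\beta)$. For large $n$, every non-adaptive algorithm with at most $\rho$ items per test and error probability at most $\epsilon$ has
> $$T\ \ge\ \frac{1-3\epsilon}{1-\beta}\cdot\frac n\rho .$$

**Proof.** Put $q=n/(\rho d)$ and $k=(1-\epsilon)d/(1-\beta)$. Then $q=\Theta((n/d)^{1-\beta})$, so $q\ge1$ for large $n$. Suppose that $T\le(1-2\epsilon)kq$, and let $K$ be the number of positive tests.

On the event $K\le k$, inequality (2) holds with $k$ in place of $\gamma d$. So, exactly as in (3),
$$\Pr[\text{success and }K\le k]\ \le\ (eq)^k(d/n)^d\ =\ \big(O(1)\,(d/n)^{\epsilon}\big)^d\ \to\ 0 .$$

The tests are chosen independently of $D$, so each is positive with probability at most $\rho d/n=1/q$. By Markov's inequality, $\Pr[K>k]\le T/(qk)\le1-2\epsilon$.

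Thus $s\le1-2\epsilon+o(1)<1-\epsilon$, a contradiction. Hence $T>(1-2\epsilon)kq$, and the theorem follows from $(1-2\epsilon)(1-\epsilon)\ge1-3\epsilon$. ∎

## Appendix. The constant $1/e$ is optimal

For $d=n^\theta$ with $\theta<1/2$, the upper and lower bounds of [3] differ by a factor of $e$, and the exact threshold is left open there. The following first-moment argument closes the gap when $\gamma\to\infty$. I am not aware of an earlier proof. The decoder is not claimed to be efficient.

> **Theorem 3.** Fix $\alpha<1/2$ and $\eta\in(0,1)$. Let $d\le n^\alpha$, $\gamma\to\infty$ and $\gamma=o(\log n)$. There is a non-adaptive $\gamma$-divisible algorithm with $s\to1$ and
> $$T=\big\lceil e^{\eta-1}\gamma d\,(n/d)^{1/\gamma}\big\rceil .$$

Together with (5), this shows that in this regime $e^{-1}\gamma d(n/d)^{1/\gamma}$ is a sharp threshold for both adaptive and non-adaptive algorithms.

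**Proof.** We use the random design of [2, 3]. Each item makes $\gamma$ independent uniform *picks* among the $T$ tests and joins the tests it picks. The decoder outputs any $d$-set consistent with the results.

Fix $D$ and put $q=T/(\gamma d)$. Then $q\to\infty$ and
$$q^{-\gamma}\le e^{(1-\eta)\gamma}\,d/n.\tag{6}$$
Fix $c\in(0,1)$ with $\alpha<(1-\alpha)(1-c)$.

*Step 1: the defectives rarely collide.* Call a pick of a defective item *good* if its test is picked by no other defective and was not picked earlier by the same item. Call it *bad* otherwise. Given the picks of the other defectives and the item's own earlier picks, a pick is bad with probability at most $\gamma d/T=1/q$. Hence, with probability tending to $1$:

- (a) every defective has at least $c\gamma$ good picks;
- (b) there are at most $\gamma d/\sqrt q$ bad picks in total.

Indeed, (b) follows from Markov's inequality. By a union bound and (6), statement (a) fails with probability at most
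$$d\,2^\gamma q^{-(1-c)\gamma}\ \le\ (2e)^\gamma\, n^{\alpha-(1-\alpha)(1-c)}\ \to\ 0 .$$
From now on, condition on picks of the defectives that satisfy (a) and (b).

*Step 2: a union bound over rival sets.* Any other $d$-set has the form $(D\setminus B)\cup B'$, where $B\subseteq D$, $B'\cap D=\emptyset$ and $|B|=|B'|=j\ge1$. Put $x=j/d$ and $N=\gamma j$, and let $u$ be the number of good picks made by $B$.

If this rival gives the same results as $D$, the $N$ picks of $B'$ must all land in positive tests. They must also cover the $u$ distinct tests hit by the good picks of $B$. Write $(N)_u=N!/(N-u)!$. Choosing one covering pick for each of these $u$ tests bounds the probability by
$$(N)_u\,T^{-u}q^{-(N-u)}\;=\;q^{-N}x^u\,\frac{(N)_u}{N^u}.$$

For a given $j$ there are at most $\binom dj\binom nj\le(e^2x^{-2}n/d)^j$ rivals. By (6), the probability that one of them is consistent with the results is at most
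$$e^{2j+(1-\eta)N}\,\max_B w,\qquad\text{where } w=x^{u-2j}\,\frac{(N)_u}{N^u}.\tag{7}$$

*Step 3: $w\le e^{-(1-o(1))N}$, uniformly in $j$ and $B$.* By (a), $u-2j\ge cN/2$ once $\gamma\ge4/c$. If $x\le e^{-2/c}$, this already gives $w\le e^{-N}$.

If $x>e^{-2/c}$, then (b) gives $r:=N-u\le\delta N$, where $\delta=e^{2/c}/\sqrt q\to0$. For $\delta\le1$ we have
$$\frac{N^r}{r!}=\delta^{-r}\,\frac{(\delta N)^r}{r!}\le(e/\delta)^{\delta N}.$$
Since $N\ge\gamma\to\infty$, Stirling's formula gives
$$w\ \le\ \frac{(N)_u}{N^u}\ =\ \frac{N!}{N^N}\cdot\frac{N^r}{r!}\ \le\ e^{-(1-o(1))N}.$$

So for large $n$ we have $w\le e^{-(1-\eta/2)N}$ in both cases. Summing (7) over $j$, the probability that some rival is consistent is at most
$$\sum_{j\ge1}e^{(2-\eta\gamma/2)j}\ \to\ 0.$$
Hence $s\to1$. ∎

## References

[1] V. Gandikota, E. Grigorescu, S. Jaggi and S. Zhou, *Nearly optimal sparse group testing*, IEEE Trans. Inform. Theory 65 (2019). arXiv:1708.03429.

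[2] N. Tan and J. Scarlett, *Improved bounds and algorithms for sparsity-constrained group testing*, arXiv:2004.03119 (2020). Presented in part at IEEE ISIT 2020.

[3] O. Gebhard, M. Hahn-Klimroth, O. Parczyk, M. Penschuck, M. Rolvien, J. Scarlett and N. Tan, *Near-optimal sparsity-constrained group testing: improved bounds and algorithms*, IEEE Trans. Inform. Theory 68 (2022). arXiv:2004.11860.

[4] L. Baldassini, O. Johnson and M. Aldridge, *The capacity of adaptive group testing*, Proc. IEEE ISIT 2013. arXiv:1301.7023.

[5] Y. Polyanskiy, H. V. Poor and S. Verdú, *Channel coding rate in the finite blocklength regime*, IEEE Trans. Inform. Theory 56 (2010).

[6] O. Johnson, *Strong converses for group testing in the finite blocklength regime*, arXiv:1509.06188 (2015).
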